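\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Skew}{Skew}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Determinant Formula\\[5pt]
for the $U_q(sl_n)$ qKZ Equation at $|q|=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\bf Abstract.}
We give a short proof of the Miwa--Takeyama--Tarasov formula for the
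determinant of the hypergeometric solutions of the $U_q(sl_n)$ qKZ equation
at $|q|=1$. The proof does not use the equation. It applies Liouville's
theorem in a domain where the integrals have a fixed contour. We also correct
the constant factor in the formula.
\end{quote}

\section*{Introduction}

The subject of this paper is a determinant evaluated by Miwa, Takeyama and
Tarasov \cite[Theorem 3.1]{MTT}. Its entries are multiple integrals of double
sine functions with periods $\rho$ and $\la$. They form a matrix solution of
the quantized Knizhnik--Zamolodchikov (qKZ) equation in a weight subspace of a
tensor power of the vector representation of $U_q(sl_n)$, $|q|=1$.

For $sl_2$, such determinants were computed by Tarasov and Varchenko in the
rational case \cite{TV1} and in the trigonometric case \cite{TV2}, and by Miwa
and Takeyama for $|q|=1$ \cite{MT1}. The proof in \cite{MTT}, the only one we
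know for the present integrals, follows \cite{MT1}. The integrals are continued
in each spectral parameter $\beta_r$ by $\la i$ and by $\rho i$, and are shown
to solve two systems of qKZ equations. If $\rho/\la$ is irrational, this
determines the determinant up to a constant, which is then found in the limit
$\beta_1\ll\dots\ll\beta_N$. A similar argument with two incommensurable shifts
is used for elliptic integrals in \cite{RS}.

We work instead in a domain where the imaginary parts of the $\beta_r$ are
ordered and well separated. There the integrals are holomorphic and have a
fixed contour. The ratio of the two sides of the formula is invariant, up to a
phase, under a cyclic permutation of the $\beta_r$ combined with a shift by
$\la i$. The same holds with $\rho i$. Hence the modulus of the ratio has the
period $(\la-\rho)i$, \emph{and a full period strip fits inside the domain}.
The estimate which proves convergence also shows that the ratio is bounded, so
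it is constant. Thus we need neither the qKZ equations, nor the $R$-matrix, nor
a meromorphic continuation to all $\beta$, nor the irrationality of $\rho/\la$.

Several ingredients are not new. The cyclic shift of a group of variables and
the identities (\ref{kid}) come from \cite[Lemmas 1 and 3]{MT2}. The estimate
in Proposition \ref{est} and the limit which gives the constant are adapted
from \cite{MT1,MTT}. We shorten that last step: triangularity is read off from
a single integer, and the final product follows from Pascal's rule. All of this
is proved below. We quote only the standard one-variable facts listed in the
Appendix. The constant printed in \cite{MTT} needs two corrections, which are
explained after Theorem \ref{main}.

In Section 1 we define the integrals and estimate them. In Section 2 we state
the theorem and find the dependence of the determinant on $\beta$. Section 3
expresses the remaining constant through one-dimensional integrals, and
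Section 4 evaluates it.

\section{The hypergeometric integrals}

Fix integers $n\ge2$, $N\ge1$ and $N=\nu_0\ge\nu_1\ge\dots\ge\nu_n=0$, and put
\[
\la_j=\nu_{j-1}-\nu_j,\qquad \ell=\nu_1+\dots+\nu_{n-1},\qquad
\nu!=\nu_1!\cdots\nu_{n-1}!,\qquad L=8nN^2 .
\]
As in \cite{MTT}, the periods $\rho,\la$ of the double sine function $S_2$ are
large positive numbers. It is enough that they are distinct and exceed
$(n+N)L$. Write
\[
\ka=\frac{2\pi}{\rho\la},\qquad \om=\frac{\rho+\la}2,\qquad
[x]_\rho=\sh\frac{\pi x}\rho,
\]
\[
\varphi(x)=\frac1{S_2(ix-h)S_2(-ix-h)},\qquad
\psi(x)=\frac1{S_2(ix+2h)S_2(-ix+2h)} .
\]
The case of \cite{MTT} is $h=\pi/n$. We allow any complex $h$ with $0<|h|<2$.

Take variables $\ga_{j,m}$ $(0\le j\le n-1,\ 1\le m\le\nu_j)$, and call $j$ the
\emph{level}. Those of level $0$ are the parameters $\ga_{0,m}=\beta_m$, and
the other $\ell$ are integration variables. For parameters $\mu_1,\dots,\mu_n$
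and $\mu_0=0$, the kernel is
\[
K=\prod_{j=0}^{n-1}\prod_m e^{\ka(\mu_{j+1}-\mu_j)\ga_{j,m}}
\prod_{j=1}^{n-1}\Bigl\{\prod_{m,m'}\varphi(\ga_{j,m}-\ga_{j-1,m'})
\prod_{m<m'}\psi(\ga_{j,m}-\ga_{j,m'})\Bigr\}.
\]

Let $\cZ$ be the set of words $J=(J_1,\dots,J_N)$ in which the letter $j-1$
occurs $\la_j$ times $(1\le j\le n)$. Given $J$, assign
$\ga_{j,1},\dots,\ga_{j,\nu_j}$, in order, to the sites $r$ with $J_r\ge j$,
and denote the variable assigned to $r$ by $\ga^r_j$. This divides the
variables into $N$ \emph{strings}
$(\ga^r_0=\beta_r,\ga^r_1,\dots,\ga^r_{J_r})$. The $\ell$ differences
$u^r_j=\ga^r_j-\ga^r_{j-1}$ are called \emph{links}. Put
\[
g^{(\rho)}_J=\prod_{\rm links}e^{-\pi u^r_j/\rho}
\prod_{r<s}\prod_{j\ge1}[\ga^s_j-\ga^r_j-2ih]_\rho\,
[\ga^s_j-\ga^r_{j-1}+ih]_\rho\,[\ga^r_j-\ga^s_{j-1}-ih]_\rho ,
\]
omitting each bracket which contains a nonexistent variable, and
\[
w^{(\rho)}_J=\Skew g^{(\rho)}_J=\sum_\sigma(\sgn\sigma)\,g^{(\rho)}_J(\ga_\sigma).
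\]
Here $\sigma$ runs over the $\nu!$ permutations of the integration variables
which preserve levels. The integrals of \cite{MTT} are
\begin{equation}\label{pairing}
I_{JJ'}=I(w^{(\rho)}_J,w^{(\la)}_{J'})=\int K\,w^{(\rho)}_Jw^{(\la)}_{J'}\,d\ga ,
\qquad J,J'\in\cZ,
\end{equation}
with the following rule for the contours. Let
$\Gamma=\rho i\Z_{\ge0}+\la i\Z_{\ge0}$. Call the poles $-ih+\Gamma$ of
$\varphi$ and $2ih+\Gamma$ of $\psi$ \emph{upper}, and their negatives
\emph{lower}. Both skew-symmetrizations are expanded, and each term is
integrated over contours which pass below the upper poles and above the lower
poles that survive in this term.

Let us make the contours explicit. Each factor $\varphi$ or $\psi$ of $K$
involves a pair of variables, and $g_J^{(\rho)}$ has exactly one factor for each
such pair. A pair within one string is a link. For a pair in strings $r<s$ we
write $x=\ga^s_j-\ga^r_k$, and speak of an \emph{$A$-pair} if $|j-k|=1$ and of
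a \emph{$B$-pair} if $j=k\ge1$. The strings $r$ and $s$ are joined by
\begin{equation}\label{count}
2\min(J_r,J_s)+1-\delta_{J_r,J_s}\ \ A\text{-pairs}
\qquad\text{and}\qquad \min(J_r,J_s)\ \ B\text{-pairs}.
\end{equation}
With a sign depending only on $J$, we have
\begin{equation}\label{Kg}
Kg^{(\rho)}_J=\pm\prod_re^{\ka\mu_{J_r+1}\beta_r}
\prod_{\rm links}\varphi(u^r_j)\,e^{\ka(\mu_{J_r+1}-\mu_j-\la/2)u^r_j}
\prod_{A\text{-pairs}}\!\!A(x)\prod_{B\text{-pairs}}\!\!B(x),
\end{equation}
where, by (\ref{fe}),
\[
A(x)=\varphi(x)[x+ih]_\rho=\frac1{2i\,S_2(\la+ix-h)\,S_2(-ix-h)},
\]
and $B(x)=\psi(x)[x-2ih]_\rho$ is obtained by replacing $h$ with $-2h$. Hence
\begin{equation}\label{cross}
A(\la i-x)=A(x),\qquad B(\la i-x)=B(x).
\end{equation}
Moreover, the upper poles of $A$ and $B$ lie above the strip
$4\le\Im x\le\la-4$, and their lower poles lie below it.

We take $\beta$ in the convex domain
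\[
\Omega_\la=\{\beta\in\mathbb C^N;\ L<\Im(\beta_s-\beta_r)<\la-L
\ \text{ for all }r<s\},
\]
and we take $\mu$ such that
\begin{equation}\label{mu}
L<\Re(\mu_k-\mu_j)<\min(\rho,\la)-L\qquad(1\le j<k\le n).
\end{equation}
Let $C$ be a deformation of the real line within $|\Im u|\le2$ which passes
below $-ih$ and above $ih$. Let every link run over $C$, so that $\ga^r_j$ runs
over $\ga^r_{j-1}+C$. Then every $x$ in (\ref{Kg}) stays in the above strip, and
the rule for the contours is satisfied. The $\nu!$ terms of $w_J^{(\rho)}$
contribute equally, as one sees by renaming the variables. Therefore
(\ref{pairing}) reads
\begin{equation}\label{I}
I_{JJ'}=\nu!\int_{C^\ell}Kg^{(\rho)}_Jw^{(\la)}_{J'}\,du
=\nu!\sum_\sigma(\sgn\sigma)\int_{C^\ell}T_{JJ'\sigma}\,du,
\end{equation}
where $T_{JJ'\sigma}=K(\ga)\,g^{(\rho)}_J(\ga)\,g^{(\la)}_{J'}(\ga_\sigma)$.

\begin{prop}\label{est}
Put $\|u\|=\sum|u^r_j|$. For $\beta\in\Omega_\la$ and $u\in C^\ell$,
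\[
|T_{JJ'\sigma}|\le{\rm const}\cdot P_J\,e^{-\ka\|u\|},\qquad
P_J=\exp\Bigl\{\ka\Re\Bigl(\sum_r\mu_{J_r+1}\beta_r
-h\!\!\sum_{r<s,\;J_r\ne J_s}\!\!|\beta_s-\beta_r|\Bigr)\Bigr\}.
\]
The constant is independent of $\beta,u$ and locally uniform in $h,\mu$.
\end{prop}

\begin{proof}
All differences of variables have bounded imaginary parts. The factor of
$g^{(\la)}_{J'}(\ga_\sigma)$ belonging to a pair with difference $x$ is
$O(e^{\pi|x|/\la})$. Combine this with (\ref{Kg}), (\ref{mu}) and (\ref{as}),
and put $h'=\Re h$. A link, an $A$-pair and a $B$-pair contribute, respectively,
\[
O(e^{-\ka(L+h')|u^r_j|}),\qquad O(e^{-\ka h'|x|}),\qquad O(e^{2\ka h'|x|}).
\]
Drop $h'$ in the first bound, and replace $|x|$ by $|\beta_s-\beta_r|$ in the
other two. This costs at most $e^{4\ka\|u\|}$ for each of fewer than
$\frac32nN^2$ pairs. The assertion follows from (\ref{count}) and
$L-6nN^2\ge1$.
\end{proof}

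Thus (\ref{I}) is holomorphic in $\beta$, $\mu$ and $h$. The restrictions on
$\beta$ and $\mu$ lose nothing, since other values are reached by analytic
continuation. In particular, this is so for real $h$ and distinct real
$\beta_r$. Indeed, take $\beta\in\Omega_\la$ with distinct real parts and a real
$f\in C_c^\infty(\R)$ with $f(\Re\beta_r)=\Im\beta_r$. Apply
$z\mapsto z-itf(\Re z)$, $0\le t\le1$, to all variables. This moves $\beta$ to
$\Re\beta$. The contours meet no pole, because the poles are purely imaginary
and the map preserves real parts and purely imaginary differences. In $\mu$ the
integral is a Laplace transform, so its domain of absolute convergence is
convex.

For $h<0$ we can take $C=\R$. This makes it easy to see that (\ref{I}) is
symmetric in the two periods.

\begin{prop}\label{sym}
Let $-2<h<0$ and $\beta\in\Omega_\rho\cap\Omega_\la$. Interchanging $\rho$ and
$\la$ in (\ref{I}) transposes the matrix $(I_{JJ'})$.
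\end{prop}

\begin{proof}
After renaming the variables, we have to compare the integrals of
$T_{JJ'\sigma}$ over two translates of $\R^\ell$. On both of them, the imaginary
part of the difference in each pair lies strictly between those of the surviving
lower and upper poles. These conditions are convex, so they hold on the
intermediate translates. The integrand decays exponentially there by the same
estimate as above, and Cauchy's theorem applies.
\end{proof}

\section{The determinant formula}

Let $D(\beta)=\det(I_{JJ'})_{J,J'\in\cZ}$. We use the multinomial coefficients
\begin{gather*}
\Lambda^{(0)}=\binom N{\la_1,\dots,\la_n},\qquad
\Lambda^{(1)}_j=\binom{N-1}{\la_1,\dots,\la_j-1,\dots,\la_n},\\
\Lambda^{(2)}=\sum_{j<k}\binom{N-2}{\la_1,\dots,\la_j-1,\dots,\la_k-1,\dots,\la_n}.
\end{gather*}
They count, respectively, all words in $\cZ$, those with $J_r=j-1$, and those
with $J_r<J_s$, for any fixed sites $r\ne s$. Put
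$d=\sum_{j=1}^{n-1}(2\nu_j\nu_{j-1}+\nu_j^2-3\nu_j)$, which is twice the total
number of $A$-pairs and $B$-pairs. Finally, put
\[
\chi(x)=\frac{S_2(-ix+2h)}{S_2(-ix-2h)},\qquad
E(\beta)=\exp\Bigl(\ka\sum_{j=1}^n\Lambda^{(1)}_j\mu_j\sum_{r=1}^N\beta_r\Bigr)
\prod_{r<s}\chi(\beta_s-\beta_r)^{\Lambda^{(2)}} .
\]

\begin{thm}\label{main}
We have $D(\beta)=c\,E(\beta)$, where
\begin{equation}\label{c}
\begin{split}
c={}&\Bigl\{\frac{\nu!}{2^d}\Bigl(\frac{\sqrt{\rho\la}}{S_2(-2h)}\Bigr)^{\ell}
\Bigr\}^{\Lambda^{(0)}}\\
&\times\prod_{1\le j<k\le n}\Biggl\{\prod_{a=0}^{\min(\la_k-1,\la_j)}
\biggl(\frac{S_2(\mu_k-\mu_j-h(\la_j+\la_k-2a))}
{S_2(\mu_k-\mu_j+h(\la_j+\la_k-2a))}\biggr)^{\binom{\la_j+\la_k}a}
\Biggr\}^{\Lambda^{(0)}/\binom{\la_j+\la_k}{\la_k}} .
\end{split}
\end{equation}
\end{thm}

For $h=\pi/n$ this is \cite[Theorem 3.1]{MTT}, with two corrections to the
constant (we refer to the arXiv version). First, the factor
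$(\nu!)^{\Lambda^{(0)}}$ is missing there. It arises in (\ref{I}), when the
double sum over permutations is reduced to a single one. Second, the formula
there has the extra phase
$\exp\bigl((N^2-N-2)\,i\ka h\om\Lambda^{(2)}\bigr)$. In the asymptotics of $E$,
the constant $\exp(2i\ka h\om\Lambda^{(2)})$ was counted once, whereas it occurs
for every pair $r<s$. The correct coefficient is $N^2-N-2\binom N2=0$.

Both sides of the formula are holomorphic in $\mu$ in the domain (\ref{mu}) and
in $h$ for $0<|h|<2$. So \emph{from now on we assume that $\mu$ is real,
$-2<h<0$ and $C=\R$.} In the rest of this section we show that $D/E$ is
constant. We need one algebraic fact.

\begin{prop}\label{exch}
For $\beta\in\Omega_\la$ there is a matrix $M$, independent of the integration
variables, such that
\begin{gather*}
w^{(\la)}_J(\beta_N,\beta_1,\dots,\beta_{N-1})
=\sum_{J'}M_{JJ'}\,w^{(\la)}_{J'}(\beta_1,\dots,\beta_N),\\
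\det M=\pm\prod_{r<N}\biggl(\frac{[\beta_N-\beta_r-2ih]_\la}
{[\beta_N-\beta_r+2ih]_\la}\biggr)^{\Lambda^{(2)}} .
\end{gather*}
\end{prop}

\begin{proof}
We drop the index $\la$ and put $\tau=e^{\pi ih/\la}$. Say that a function of
$(x,y)$ has type I if it is symmetric, and type II if it is $[y-x+2ih]$ times a
symmetric function. First let $N=2$ and $(\beta_1,\beta_2)=(x,y)$. We claim
that, for $a<b$,
\begin{equation}\label{types}
w_{aa}\ \text{ and }\ \tau w_{ba}+\tau^{-1}w_{ab}\ \text{ have type I},\qquad
\tau w_{ab}-\tau^{-1}w_{ba}\ \text{ has type II}.
\end{equation}
We have $w_{00}=1$. With $z=\ga_{1,1}$, and up to a common factor free of $x,y$,
\[
w_{b0}=e^{\pi(x-z)/\la}[z-y-ih],\qquad w_{0b}=e^{\pi(y-z)/\la}[z-x+ih].
\]
The two combinations in (\ref{types}) are then
$\ch\frac{\pi(x-y)}\la-e^{\pi(x+y-2z)/\la}\cos\frac{2\pi h}\la$ and
$[y-x+2ih]$. This settles the case $a=0$. Next, for all $a,b\ge0$,
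\[
w_{a+1,b+1}(x,y)=e^{\pi(x+y-x'-y')/\la}\,
\Skew_{x',y'}\bigl\{U\cdot[y'-x'-2ih]\,w_{ab}(x',y')\bigr\},
\]
where $x',y'$ are the variables of level one and $U=[y'-x+ih][x'-y-ih]$. The
addition formula gives
\begin{equation}\label{kid}
\Skew_{x,y}U=[x-y][y'-x'+2ih],\qquad \Skew_{x',y'}U=[x'-y'][y-x+2ih].
\end{equation}
The product $[y'-x'-2ih][y'-x'+2ih]$ is symmetric in $x',y'$. So the recursion
preserves type I by the first identity and type II by the second. This proves
(\ref{types}).

For general $N$, fix adjacent sites $r,r+1$ and write $g_J=G\,g_{J_rJ_{r+1}}$.
Any other site lies on the same side of both. Hence $G$ is unchanged when we
interchange $J_r$ and $J_{r+1}$, or $\ga^r_j$ and $\ga^{r+1}_j$ for any $j\ge0$.
Therefore $w_J=2^{-\min(J_r,J_{r+1})}\Skew(G\,w_{J_rJ_{r+1}})$, and
(\ref{types}) holds in $(\beta_r,\beta_{r+1})$ with the other letters fixed.
Since $\tau^2+\tau^{-2}\ne0$, a constant invertible matrix thus transforms the
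$w_J$ into functions of which $\Lambda^{(2)}$ have type II and the rest have
type I. So the interchange of $\beta_r$ and $\beta_{r+1}$ acts by a matrix with
determinant
\[
\bigl([\beta_r-\beta_{r+1}+2ih]\big/[\beta_{r+1}-\beta_r+2ih]\bigr)^{\Lambda^{(2)}}.
\]
It remains to move $\beta_N$ to the front by $N-1$ interchanges.
\end{proof}

Put $F=D/E$. We write $f\doteq g$ if $f=\theta g$ for a constant $\theta$ with
$|\theta|=1$. Observe that the map
\[
\beta\mapsto\hat\beta=(\beta_N-\la i,\beta_1,\dots,\beta_{N-1})
\]
is a bijection of $\Omega_\la$ onto itself.

\begin{prop}\label{rot}
The function $F$ is holomorphic and bounded in $\Omega_\la$, and
$F(\hat\beta)\doteq F(\beta)$.
\end{prop}

\begin{proof}
In the strip $L\le\Im x\le\la-L$ the function $\chi$ has no zeros or poles, and
$|\chi(x)|\ge{\rm const}\cdot e^{-2\ka h|x|}$ by (\ref{as}). Hence
$|E|\ge{\rm const}\cdot\prod_JP_J$ with a positive constant. By Proposition
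\ref{est}, $|D|\le{\rm const}\cdot\prod_JP_J$. This proves the first assertion.

Let $\hat J=(J_N,J_1,\dots,J_{N-1})$. We obtain the strings of
$(\hat J,\hat\beta)$ from those of $(J,\beta)$ by shifting the last string by
$-\la i$ and moving it to the front. The links do not change. Each $x$ in
(\ref{Kg}) which involves this string becomes $\la i-x$. By (\ref{cross}), the
product (\ref{Kg}) is merely multiplied by $\pm e^{-\ka\la i\mu_{J_N+1}}$.

The function $w^{(\la)}_{J'}$ is skew-symmetric in the integration variables of
each level. A shift of any variable by $\la i$ multiplies it by a sign which
depends only on the level. So it becomes
$\pm w^{(\la)}_{J'}(\beta_N,\beta_1,\dots,\beta_{N-1})$, with a sign depending
only on $J$. Now (\ref{I}) gives
\[
I_{\hat JJ'}(\hat\beta)=\theta_J\sum_{J''}M_{J'J''}I_{JJ''}(\beta)
\]
with constants $\theta_J$ of modulus one. Thus
$D(\hat\beta)\doteq D(\beta)\det M$. On the other hand, (\ref{fe}) gives
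$\chi(\la i-x)/\chi(x)=[x-2ih]_\la/[x+2ih]_\la$, so that
$E(\hat\beta)\doteq E(\beta)\det M$.
\end{proof}

\begin{prop}\label{const}
The function $F$ is constant.
\end{prop}

\begin{proof}
By Proposition \ref{sym}, $F$ is symmetric in $\rho,\la$ on
$\Omega_\rho\cap\Omega_\la$. We may therefore assume that $\rho<\la$, so that
$\Omega_\rho\subset\Omega_\la$. Applying Proposition \ref{rot} with each of the
periods, we get
\[
F(\beta_N-\la i,\beta_1,\dots,\beta_{N-1})\doteq F(\beta)\doteq
F(\beta_N-\rho i,\beta_1,\dots,\beta_{N-1})\qquad(\beta\in\Omega_\rho).
\]
The last argument runs over all of $\Omega_\rho$. Hence
\begin{equation}\label{per}
F(\beta_1-(\la-\rho)i,\beta_2,\dots,\beta_N)\doteq F(\beta)
\qquad(\beta\in\Omega_\rho).
\end{equation}
Take a point of $\Omega_\rho$ and vary $\beta_1$ only. The section of
$\Omega_\rho$ is a horizontal strip, and the section of $\Omega_\la$ is the same
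strip extended downwards by $\la-\rho$. (For $N=1$ both are the whole plane.) So
(\ref{per}) extends $F$ to a bounded entire function of $\beta_1$. By
Liouville's theorem, $\partial F/\partial\beta_1$ vanishes on $\Omega_\rho$, and
hence on $\Omega_\la$. The relation $F(\hat\beta)\doteq F(\beta)$ gives the same
for $\beta_N,\beta_{N-1},\dots,\beta_2$ in turn.
\end{proof}

\section{Asymptotics of the integrals}

To find the value of $F$, fix $b\in\Omega_\la$, put $\beta_r=b_r+rt$ and let
$t\to+\infty$. The answer involves the function $H$ of (\ref{beta}) and the
integers
\begin{equation}\label{m}
m^s_j(J)=\sum_{r\ne s}\sgn(s-r)\,(\delta_{J_r,J_s}-\delta_{J_r,j-1})
\qquad(1\le j\le J_s).
\end{equation}

\begin{prop}\label{lim}
We have
\[
F=\prod_{J\in\cZ}\Bigl\{\frac{\nu!}{2^d}\prod_{s=1}^N\prod_{j=1}^{J_s}
H\bigl(\mu_{J_s+1}-\mu_j+h\,m^s_j(J)\bigr)\Bigr\}.
\]
\end{prop}

\begin{proof}
Put
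\[
Q_J=\exp\Bigl\{\ka\sum_r\mu_{J_r+1}\beta_r
-\ka h\!\!\sum_{r<s,\;J_r\ne J_s}\!\!(\beta_s-\beta_r-i\om)\Bigr\}.
\]
By (\ref{as}), $E/\prod_JQ_J\to1$, so $F=\lim\det(I_{JJ'}/Q_J)$. The ratio
$P_J/|Q_J|$ stays bounded. By Proposition \ref{est}, the entries $I_{JJ'}/Q_J$
are bounded, and we may pass to the limit under the integral sign in (\ref{I})
with the links fixed.

The factors $g^{(\rho)}_J(\ga)$ and $g^{(\la)}_{J'}(\ga_\sigma)$ of
$T_{JJ'\sigma}$ divide the variables into strings in two ways. Let $r(v)$ and
$r'(v)$ be the sites to which they assign a variable $v$. Suppose that some link
$x=v-v^-$ of the second division has $r(v)>r(v^-)$. Then $\Re x\to+\infty$, and
the factor $e^{-\pi x/\la}$ is negligible against the bound $e^{\pi|x|/\la}$
used in Proposition \ref{est}. So $T_{JJ'\sigma}/Q_J\to0$. If there is no such
link, then $r(v)\le r'(v)$ for all $v$, because $r=r'$ on level $0$. Summing over
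the integration variables, we get
\[
\sum_ssJ_s\le\sum_ssJ'_s ,
\]
with equality only if the divisions coincide, that is, $J=J'$ and
$\sigma={\rm id}$. Hence, if the words are ordered by $\sum_ssJ_s$, the matrix is
triangular in the limit, and only $\sigma={\rm id}$ contributes to its diagonal.

In $T_{J,J,{\rm id}}$ the signs from the two factors $g_J$ cancel. A link
$u=u^s_j$ contributes $\varphi(u)e^{\ka(\mu_{J_s+1}-\mu_j-\om)u}$. By
(\ref{as}), an $A$-pair and a $B$-pair contribute
\[
A(x)[x+ih]_\la\sim\tfrac14e^{-\ka h(x-i\om)},\qquad
B(x)[x-2ih]_\la\sim\tfrac14e^{2\ka h(x-i\om)} .
\]
Multiply the right-hand sides over all these pairs, and include the factor
$\prod_re^{\ka\mu_{J_r+1}\beta_r}$. When all links vanish, the result is
$2^{-d}Q_J$ by (\ref{count}). In its exponent, a variable $\ga^s_k$ with $k\ge1$
receives from the string $r\ne s$ the coefficient
$\ka h\sgn(s-r)(\delta_{J_r,k}-\delta_{J_r,k-1})$. The link $u^s_j$ enters
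$\ga^s_k$ for $j\le k\le J_s$, so its coefficient telescopes to
$\ka h\,m^s_j(J)$. Therefore
\[
T_{J,J,{\rm id}}/Q_J\ \longrightarrow\ 2^{-d}\prod_{\rm links}
\varphi(u^s_j)\,e^{\ka(\mu_{J_s+1}-\mu_j+h\,m^s_j(J)-\om)u^s_j}.
\]
Integration over the links gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

Substitute (\ref{beta}) into Proposition \ref{lim}. This is allowed by
(\ref{mu}), since $|m^s_j|<N$. Each word has $\ell$ links, so the constant
factors give the first line of (\ref{c}).

Now fix $j<k$, put $p=\la_j$ and $p'=\la_k$, and collect the factors containing
$\mu_k-\mu_j$:
\begin{equation}\label{prod}
\prod_{J\in\cZ}\ \prod_{s:\,J_s=k-1}
\frac{S_2\bigl(\mu_k-\mu_j+h(m^s_j(J)-1)\bigr)}
{S_2\bigl(\mu_k-\mu_j+h(m^s_j(J)+1)\bigr)} .
\end{equation}
By (\ref{m}), the inner product depends only on the subword formed by the
letters $j-1$ and $k-1$. Each subword comes from
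$\Lambda^{(0)}/\binom{p+p'}{p'}$ words, which is the outer exponent in
(\ref{c}). Record a product $\prod_mS_2(\mu_k-\mu_j+hm)^{e_m}$ as the Laurent
polynomial $\sum_me_mz^m$. The product over all subwords is then recorded as
\[
\Phi_{p,p'}=\sum_{\rm subwords}\ \sum_{s:\,J_s=k-1}(z^{m^s_j-1}-z^{m^s_j+1}).
\]
We claim that
\begin{equation}\label{Phi}
\Phi_{p,p'}=\sum_{a=0}^{p'-1}\binom{p+p'}az^{2a-p-p'}
-\sum_{a=0}^{p'-1}\binom{p+p'}az^{p+p'-2a}.
\end{equation}
Both sides vanish for $p'=0$, and both equal $z^{-p'}-z^{p'}$ for $p=0$. Let
$p,p'\ge1$, and sort the subwords by the last letter. A final $j-1$ raises each
earlier $m^s_j$ by one. A final $k-1$ lowers each of them by one, and has
$m^s_j=p'-p-1$ itself. Hence
\[
\Phi_{p,p'}=z\,\Phi_{p-1,p'}+z^{-1}\Phi_{p,p'-1}
+\binom{p+p'-1}{p'-1}(z^{p'-p-2}-z^{p'-p}).
\]
By Pascal's rule, the first sum in (\ref{Phi}) satisfies this recurrence, and
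the second sum satisfies it without the last term. This proves (\ref{Phi}).

Finally, the terms of (\ref{Phi}) with $p<a<p'$ cancel under $a\mapsto p+p'-a$,
so the sums may be stopped at $\min(p'-1,p)$. Thus (\ref{prod}) is the factor
indexed by $j<k$ in (\ref{c}), and $F=c$. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We list the facts about $S_2(x)=S_2(x|\rho,\la)$ used above; see \cite{JM,R} or
\cite[Appendix A]{BDKK}. This meromorphic function is symmetric in $\rho,\la$.
It vanishes exactly on $\rho\Z_{\le0}+\la\Z_{\le0}$ and has its poles on
$\rho\Z_{\ge1}+\la\Z_{\ge1}$. It satisfies
\begin{equation}\label{fe}
S_2(x)=2\sin\frac{\pi x}\rho\;S_2(x+\la),\qquad S_2(x)\,S_2(\rho+\la-x)=1 .
\end{equation}
Uniformly for bounded $\Re x$,
\[
S_2(x)\sim\exp\Bigl\{\pm\frac{i\ka}4\Bigl((x-\om)^2-\frac{\rho^2+\la^2}{12}\Bigr)\Bigr\}
\qquad(\Im x\to\pm\infty).
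\]
Consequently, as $\Re x\to\pm\infty$ with $\Im x$ bounded,
\begin{equation}\label{as}
\varphi(x)\sim e^{\mp\ka(\om+h)x},\qquad
\psi(x)\sim e^{\mp\ka(\om-2h)x},\qquad
\chi(x)\sim e^{\mp2\ka h(x-i\om)} .
\end{equation}
Here $\ka\om=\pi/\rho+\pi/\la$. We also use the one-dimensional hyperbolic beta
integral \cite{MT1,FKV,PT}; see \cite[(A.23)]{BDKK}. For $-\om<h<0$ and
$-h<\Re x<2\om+h$,
\begin{equation}\label{beta}
H(x):=\int_\R\varphi(u)\,e^{\ka(x-\om)u}\,du
=\frac{\sqrt{\rho\la}}{S_2(-2h)}\,\frac{S_2(x-h)}{S_2(x+h)} .
\end{equation}

\end{document}
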